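\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\mult}{mult}

\title{An elementary proof that Seshadri constants grow\\ in \'etale covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $L$ be an ample line bundle on a smooth projective variety $X$ with large
algebraic fundamental group. Answering a question of J.-M. Hwang, G. Di Cerbo
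and L. F. Di Cerbo proved that the pull-backs of $L$ to the finite \'etale
covers of $X$ have unbounded global Seshadri constants. We give a short proof
of this theorem by counting sections and inducting on dimension. It rests on
the fact that the covers raise the degree of a fixed subvariety without raising
its multiplicities. No metric, vanishing theorem or result on adjoint linear
systems is needed. The versions for large residually finite $\pi_{1}(X)$ and
for big and nef line bundles follow.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout, $X$ is a smooth complex projective variety of dimension $n\geq 1$.
The positivity of a nef line bundle $L$ near a point $x\in X$, and its worst
value over $X$, are measured by Demailly's Seshadri constants \cite{Dem}
\[
\epsilon(L;x)=\inf_{C\ni x}\frac{L\cdot C}{\mult_{x}(C)},\qquad
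\epsilon(L)=\inf_{x\in X}\epsilon(L;x).
\]
Here $C$ runs over the irreducible curves through $x$. J.-M. Hwang asked in
\cite[Problem 2.6.2(1)]{Problems} whether $\epsilon(L)$ can be increased at will
by pulling back an ample $L$ to finite \'etale covers, provided that $X$
satisfies the following condition of J. Koll\'ar \cite{Kol}.

\begin{defn}\label{large}
The group $\pi_{1}^{alg}(X)$ is \emph{large} if
$\pi_{1}^{alg}(\bar{Y})\to\pi_{1}^{alg}(X)$ has infinite image whenever
$\bar{Y}$ is the normalization of an irreducible subvariety $Y\subseteq X$ with
$\dim Y>0$. Largeness of $\pi_{1}(X)$ is defined in the same way, using
topological fundamental groups.
\end{defn}

The question was settled by G. Di Cerbo and L. F. Di Cerbo. The aim of this
note is to give an elementary proof of their result.

\begin{thm}[Theorem 1.3 in \cite{DD}]\label{main}
Suppose that $\pi_{1}^{alg}(X)$ is large. Then for every ample line bundle $L$
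on $X$ and every $N>0$, some finite \'etale cover $p:X'\to X$ satisfies
$\epsilon(p^{*}L)\geq N$.
\end{thm}

A residually finite $\pi_{1}(X)$ injects into its profinite completion
$\pi_{1}^{alg}(X)$, so that largeness of the first group implies largeness of
the second. Theorem \ref{main} therefore contains its topological counterpart.

\begin{thm}[Theorem 1.4 in \cite{DD}]\label{top}
The conclusion of Theorem \ref{main} also holds when $\pi_{1}(X)$ is large and
residually finite.
\end{thm}

We also recover the extension to big and nef line bundles, in which the
augmented base locus $\B_{+}(L)$ has to be removed.

\begin{thm}[Theorem 1.7 in \cite{DD}]\label{bignef}
Suppose that $X$ is as in Theorem \ref{main} or Theorem \ref{top}. Then for
every big and nef line bundle $L$ on $X$ and every $N>0$, some finite \'etale
cover $p:X'\to X$ satisfies $\epsilon(p^{*}L;y)\geq N$ at all points $y$ outside
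$p^{-1}\B_{+}(L)=\B_{+}(p^{*}L)$.
\end{thm}

The idea of the proof is as follows. Fix $x\in X$ and a subvariety $Y$ through
$x$. In a high cover, a lift of $Y$ has large degree, while its multiplicity at
a point over $x$ is at most $\mult_{x}(Y)$. Hence the lift carries a section of
some multiple $mL$ vanishing to order $Nm$ at that point. This section gives the
desired bound for all curves lying over the lift, \emph{in all higher covers},
except for those lying over its zero set. The zero set projects to a smaller
subset of $Y$, and we repeat. Starting from $Y=X$, no curve is left after $n$
steps. Compactness then makes the cover independent of $x$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Earlier work and preliminaries}\label{prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The first results in this direction were analytic. Hwang and To \cite{HT}
bounded the Seshadri constants of the canonical bundle of a compact ball
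quotient from below in terms of the injectivity radius. Yeung \cite{Yeung}
obtained Theorem \ref{top} for K\"ahler manifolds of non-positive sectional
curvature.

The proof of the general case in \cite{DD} has two parts. The first uses the
growth of injectivity radii and a volume estimate to find a cover on which
\emph{all} positive dimensional subvarieties have large degree. As noted in
\cite{Problems}, such a cover is also provided by the proof of
\cite[Lemma 8.2]{Kol}; for an argument through families of cycles see
\cite[Theorem B]{BM}. The second part converts large degrees into separation of
jets, by the theorem of Ein, Lazarsfeld and Nakamaye \cite{ELN} together with
that of Angehrn and Siu \cite{AS}. The same scheme is followed in \cite{DL} for
varieties of maximal Albanese dimension. A more direct metric proof, based on
Lelong's inequality and bounded geometry, is suggested without details in
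\cite[Remark 3.5]{DD}. On balls of fixed radius, however, that inequality bounds
the Seshadri quotients only by a constant independent of the cover, so curves of
high multiplicity would require a further argument.

The proof below uses neither of the two parts, and it applies Definition
\ref{large} to one subvariety at a time. Its ingredients are classical.
Gaining positivity from the growth of degrees in covers is Koll\'ar's idea
\cite{Kol}. Producing a section by a dimension count and passing to its zero set
is the pattern of the proof of the Nakai--Moishezon criterion. The point of this
note is that the two can be alternated, with a new cover chosen at each step of
the induction. Each multiplicity is then known before the cover which must
overcome it is selected.

We now list the standard facts we need. Subvarieties are closed and reduced.
Let $W$ be an irreducible projective variety of dimension $d\geq1$, let $M$ be
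an ample line bundle on $W$, and let $w\in W$ be a point with maximal ideal
$\fm_{w}$. The Hilbert and Hilbert--Samuel polynomials give, as $m\to\infty$,
\begin{equation}\label{hilbert}
h^{0}(W,mM)\sim (M^{d}\cdot W)\frac{m^{d}}{d!},\qquad
\dim_{\C}\cO_{W,w}/\fm_{w}^{m}\sim\mult_{w}(W)\frac{m^{d}}{d!}.
\end{equation}
Next, for any line bundle $M$ on an irreducible projective curve $C$ and any
$y\in C$,
\begin{equation}\label{bezout}
H^{0}(C,M\otimes\fm_{y}^{s})\neq0\quad\Longrightarrow\quad
M\cdot C\geq s\,\mult_{y}(C),
\end{equation}
because on the normalization of $C$ the ideal $\fm_{y}$ cuts out a divisor of
degree $\mult_{y}(C)$.

Let $q:X'\to X$ be finite and \'etale, and let $W\subseteq X'$ be an irreducible
subvariety through $w$. Since $q$ is a local analytic isomorphism, it embeds the
germ of $W$ at $w$ in the germ of $q(W)$ at $q(w)$, which has the same
dimension. Hence
\begin{equation}\label{mult}
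\mult_{w}(W)\leq\mult_{q(w)}(q(W)).
\end{equation}
If $W$ is a curve and $L$ is nef, we also have $q^{*}L\cdot W\geq L\cdot q(W)$,
and so (compare \cite[Lemma 8.1]{MR})
\begin{equation}\label{monotone}
\epsilon(q^{*}L;w)\geq\epsilon(L;q(w)).
\end{equation}

The last fact is the well-known semicontinuity of Seshadri constants, compare
\cite[Example 5.1.11]{Laz}. We recall the argument.

\begin{lem}\label{open}
If $L$ is ample and $N$ is a positive integer, then the set
$\{x\in X \mid \epsilon(L;x)>N\}$ is Zariski open.
\end{lem}

\begin{proof}
Let $\mu_{x}$ be the blow-up of $X$ at $x$, with exceptional divisor $E_{x}$.
For $t>0$, the class $\mu_{x}^{*}L-tE_{x}$ is nef exactly when
$t\leq\epsilon(L;x)$ \cite[Proposition 5.1.5]{Laz}, and it is ample when $t$ is
small. The ample cone being the interior of the nef cone, we have
$\epsilon(L;x)>N$ if and only if $\mu_{x}^{*}L-NE_{x}$ is ample. Now let $\mu$
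be the blow-up of $X\times X$ along the diagonal, with exceptional divisor $E$.
The fiber of $\mathrm{pr}_{1}\circ\mu$ over $x$ is the blow-up of $X$ at $x$,
and $\mu^{*}\mathrm{pr}_{2}^{*}L-NE$ restricts on it to $\mu_{x}^{*}L-NE_{x}$.
Ampleness of a line bundle on the fibers of a proper morphism is an open
condition on the base \cite[Theorem 1.2.17]{Laz}, and the lemma follows.
\end{proof}

Theorem \ref{main} is proved in Section \ref{proofs}, and Theorem \ref{bignef}
is deduced from it in Section \ref{big}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main theorem}\label{proofs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $\pi_{1}^{alg}(X)$ is large and $L$ is ample. The group
$\Gamma=\pi_{1}(X)$ is finitely generated, so the intersection $\Gamma_{k}$ of
its subgroups of index at most $k$ is a normal subgroup of finite index, and
$\pi_{1}^{alg}(X)=\varprojlim\Gamma/\Gamma_{k}$. These subgroups define a tower
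\[
\cdots\to X_{3}\to X_{2}\to X_{1}=X
\]
of finite Galois \'etale covers $p_{k}:X_{k}\to X$. We write
$L_{k}=p_{k}^{*}L$. The first lemma translates Definition \ref{large} into a
statement about degrees. The degree formula is standard, see for instance
\cite[Section 2]{BM}.

\begin{lem}\label{degree}
Let $Y\subseteq X$ be an irreducible subvariety of positive dimension. All
irreducible components of $p_{k}^{-1}(Y)$ map onto $Y$ with the same degree
$\delta_{k}(Y)$, and $\delta_{k}(Y)\to\infty$ as $k\to\infty$.
\end{lem}

\begin{proof}
The groups $\pi_{1}(\bar{Y})$ and $\pi_{1}^{alg}(\bar{Y})$ have the same image
in $\Gamma/\Gamma_{k}$. Let $\delta_{k}(Y)$ be its order. It tends to infinity
because the image of $\pi_{1}^{alg}(\bar{Y})$ in
$\varprojlim\Gamma/\Gamma_{k}$ is infinite. By covering space theory, each
connected component of $\bar{Y}\times_{X}X_{k}$ has degree $\delta_{k}(Y)$ over
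$\bar{Y}$. These components are normal, hence irreducible, and they map
birationally onto the irreducible components of $p_{k}^{-1}(Y)$.
\end{proof}

The main step is to treat one point of $X$ at a time.

\begin{prop}\label{point}
Let $x=x_{1}\in X$, and choose points $x_{k}\in X_{k}$ such that $x_{k+1}$ maps
to $x_{k}$ for all $k$. Then $\epsilon(L_{k};x_{k})\to\infty$ as $k\to\infty$.
\end{prop}

\begin{proof}
Fix a positive integer $N$. Call a Zariski closed set $Y\subseteq X$
\emph{good} if, for all sufficiently large $k$, every irreducible curve
$C\subseteq p_{k}^{-1}(Y)$ through $x_{k}$ satisfies
\begin{equation}\label{goal}
L_{k}\cdot C\geq N\mult_{x_{k}}(C).
\end{equation}
We must show that $X$ is good. We prove that every $Y$ is good, by induction on
$d=\dim Y$. If $Y$ is finite or $x\notin Y$, there is no curve to consider.
Moreover, a finite union of good sets is good. So we may assume that $Y$ is
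irreducible, that $x\in Y$ and that $d\geq1$.

By Lemma \ref{degree}, we can fix $j$ with $\delta_{j}(Y)>N^{d}\mult_{x}(Y)$.
Let $W_{1},\dots,W_{r}$ be the irreducible components of $p_{j}^{-1}(Y)$ through
$x_{j}$. The projection formula and \eqref{mult} give
\[
L_{j}^{d}\cdot W_{i}=\delta_{j}(Y)\,(L^{d}\cdot Y)
>N^{d}\mult_{x}(Y)\geq N^{d}\mult_{x_{j}}(W_{i}).
\]
By \eqref{hilbert}, for a large enough $m$ we have
$h^{0}(W_{i},mL_{j})>\dim_{\C}\cO_{W_{i},x_{j}}/\fm_{x_{j}}^{Nm}$ for all $i$.
Hence there are non-zero sections
\[
\sigma_{i}\in H^{0}\big(W_{i},\cO_{W_{i}}(mL_{j})\otimes\fm_{x_{j}}^{Nm}\big),
\qquad i=1,\dots,r.
\]
The closed set $Z=\bigcup_{i}p_{j}(\{\sigma_{i}=0\})$ has dimension less than
$d$, so it is good by induction.

It remains to check \eqref{goal} when $k\geq j$ and $C\subseteq p_{k}^{-1}(Y)$
is an irreducible curve through $x_{k}$ which is not contained in
$p_{k}^{-1}(Z)$. The map $X_{k}\to X_{j}$ sends $x_{k}$ to $x_{j}$, and it sends
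$C$ into some $W_{i}$ but not into $\{\sigma_{i}=0\}$. Thus $\sigma_{i}$ pulls
back to a non-zero section of $\cO_{C}(mL_{k})\otimes\fm_{x_{k}}^{Nm}$. By
\eqref{bezout} we get $mL_{k}\cdot C\geq Nm\mult_{x_{k}}(C)$, which is
\eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $N$ is an integer. Let
\[
F_{k}=p_{k}\big(\{y\in X_{k}\mid\epsilon(L_{k};y)\leq N\}\big)\subseteq X.
\]
These sets are Zariski closed by Lemma \ref{open}, and
$F_{k+1}\subseteq F_{k}$ by \eqref{monotone}. Since $p_{k}$ is Galois, the
function $\epsilon(L_{k};\,\cdot\,)$ is constant on its fibers. Proposition
\ref{point} therefore shows that no point of $X$ belongs to all the $F_{k}$. As
$X$ is noetherian, $F_{k}$ is empty for all large $k$. Thus
$\epsilon(p_{k}^{*}L)\geq N$ for all large $k$.
\end{proof}

\begin{rem}
The proof of Proposition \ref{point} uses the condition in Definition
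\ref{large} only for subvarieties through $x$. Its conclusion thus holds on any
$X$, at every point where this weaker hypothesis is satisfied. On the other
hand, the argument gives no explicit bound for $k$, whereas the method of
\cite{DD} relates the Seshadri constants to the injectivity radius.
\end{rem}

\begin{rem}
The statements on linear systems in \cite{DD} can be recovered from Theorem
\ref{main} by Demailly's criterion \cite[Proposition 6.8]{Dem}: for $M$ ample,
$K_{X}+M$ separates $s$-jets everywhere if $\epsilon(M)>n+s$, and it is very
ample if $\epsilon(M)>2n$. Indeed, fix $a$ with $aL-K_{X}$ ample and apply the
theorem to this bundle. As $K_{X'}=p^{*}K_{X}$, for every $s$ there is a cover
on which $ap^{*}L$ separates $s$-jets everywhere. Likewise, if $K_{X}$ is ample,
then $2K_{X'}$ is very ample on some cover.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Big and nef line bundles}\label{big}
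%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The reduction of Theorem \ref{bignef} to the ample case is that of
\cite[Section 4]{DD}, and we include it for completeness. The augmented base
locus $\B_{+}(L)$ of a big line bundle $L$ is the intersection of the sets
$\supp(E)$ over all ways of writing $L\sim_{\Q}A+E$ with $A$ an ample and $E$ an
effective $\Q$-divisor \cite[Definition 1.2 and Remark 1.3]{ELMNP}. The next
lemma is proved in \cite{DD} for nef $L$ by Nakamaye's theorem, and in \cite{DL}
by means of currents. For a Galois cover it suffices to take a norm.

\begin{lem}\label{locus}
If $p:X'\to X$ is a finite Galois \'etale cover and $L$ is big, then
$\B_{+}(p^{*}L)=p^{-1}\B_{+}(L)$.
\end{lem}

\begin{proof}
Pulling back decompositions of $L$ gives the inclusion $\subseteq$. Conversely,
suppose that $p^{*}L\sim_{\Q}A'+E'$ with $A'$ ample, $E'$ effective and
$y\notin\supp(E')$. Choose an ample $\Q$-divisor $A$ on $X$ so small that
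$A'-p^{*}A$ is ample, and put $M=m(L-A)$ with $m$ large and divisible. Then
$p^{*}M\sim m(A'-p^{*}A)+mE'$ has a section which does not vanish at $y$. A
general linear combination $\tau$ of its translates by the Galois group $G$
vanishes at no point of the orbit $Gy$. The invariant section
$\prod_{g\in G}g^{*}\tau$ descends to a section of $(\deg p)M$ which does not
vanish at $p(y)$. Hence $L\sim_{\Q}A+E$ with $E$ effective and
$p(y)\notin\supp(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bignef}]
Under either hypothesis $\pi_{1}^{alg}(X)$ is large. By noetherianity, finitely
many decompositions $L\sim_{\Q}A_{i}+E_{i}$ suffice to give
$\B_{+}(L)=\bigcap_{i}\supp(E_{i})$. The tower of Section \ref{proofs} does not
depend on the line bundle. Applying the proof of Theorem \ref{main} to an
integral multiple of each $A_{i}$, we find $k$ such that
$\epsilon(p_{k}^{*}A_{i})\geq N$ for all $i$. Given
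$y\notin p_{k}^{-1}\B_{+}(L)$, pick $i$ with $p_{k}(y)\notin\supp(E_{i})$. An
irreducible curve $C$ through $y$ is not contained in the support of
$p_{k}^{*}E_{i}$, and so
\[
p_{k}^{*}L\cdot C\geq p_{k}^{*}A_{i}\cdot C\geq N\mult_{y}(C).
\]
Together with Lemma \ref{locus}, this proves the theorem with $p=p_{k}$.
\end{proof}

\end{document}
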